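\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}

\title[The Lefschetz defect through partial fibrations]{A characterization of the Lefschetz defect\\ through partial conic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montero and Romano showed that a Fano $4$-fold which is not a product of surfaces has Lefschetz defect $3$ exactly when it has a conic bundle of relative Picard number $3$. We prove a version of this theorem in every dimension in which the fibration is given only on an open subset. For $r\geq 3$, a Fano manifold $X$ has $\delta_X\geq r$ if and only if some open subset of $X$ has a proper fibration in curves whose fiber components span at least $r$ independent numerical classes. Every such fibration extends to a conic bundle on all of $X$, and this remains true for $\Q$-factorial Gorenstein terminal Fano varieties. We also treat fibers of any dimension. In particular, an almost holomorphic del Pezzo fibration of a Fano manifold whose generic fiber has Picard number at least $4$ has a flat regular model, which is a product if that number is at least $5$. The bound $r\geq3$ is optimal.
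\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex Fano variety of dimension $n$ and Picard number $\rho_X$. For a closed subset $Z\subset X$ we write $\N(Z,X)\subset\N(X)$ for the span of the classes of the curves in $Z$. The \emph{Lefschetz defect}, introduced by Casagrande in \cite{Cas12}, is
\[
\delta_X:=\max\{\codim\N(D,X)\mid D\subset X\text{ a prime divisor}\}.
\]
A Fano manifold with $\delta_X\geq4$ has a del Pezzo surface as a factor \cite{Cas12}. Those with $\delta_X=3$ were described by Casagrande, Romano and Secci \cite{CRS}. It is therefore useful to know which geometric structures force $\delta_X\geq3$.

Conic bundles are the basic example. If $X$ is smooth and $X\to Y$ is a conic bundle with $r:=\rho_X-\rho_Y\geq3$, Romano \cite{Rom} showed that $\delta_X\geq r-1$, and that $X$ is a product when $r\geq4$. Montero and Romano \cite[Theorem 1.1]{MR} proved that a Fano $4$-fold which is not a product of surfaces has $\delta_X=3$ if and only if it has a conic bundle with $r=3$. Casagrande \cite[Proposition 3.3]{Cas20} obtained the bounds $\delta_X\geq r-1$ and $r\leq9$ for mildly singular $X$, allowing some fibers of higher dimension. These results concern morphisms defined on all of $X$. Rational fibrations, which are the ones that the minimal model program produces, have been studied in depth in dimension $4$ \cite{Cas20,Cas25}, where the flips are known explicitly.

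In this paper neither the dimension nor the indeterminacy of the fibration is restricted. A \emph{partial fibration} of $X$ is a proper surjective morphism $f\colon U\to V$ from a non-empty open subset $U\subset X$ to a normal variety, whose fibers are connected and all have the same positive dimension. If this dimension is one, we call $f$ a \emph{partial conic bundle}. Its \emph{rank} $r(f)$ is the dimension of the subspace $\mathcal N_f\subset\N(X)$ spanned by the curves that it contracts. For $U=X$ this is a conic bundle, of rank $\rho_X-\rho_V$. Our main theorem is the following.

\begin{theo}\label{main}
Let $X$ be a Fano manifold of any dimension and let $r\geq3$. The following are equivalent:
\begin{itemize}
\item[(a)] $\delta_X\geq r$;
\item[(b)] there is a conic bundle $X\to Y$ with $\rho_X-\rho_Y\geq r$;
\item[(c)] $X$ has a partial conic bundle of rank at least $r$;
\item[(d)] $X$ has a partial fibration whose general fiber is a surface $S$ with $\dim\N(S,X)\geq r+1$;
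\item[(e)] $X$ has a partial fibration with general fiber $F$, and a prime divisor $D$ meeting $F$, such that $\dim\N(F,X)-\dim\N(D\cap F,X)\geq r$.
\end{itemize}
\end{theo}

The theorem of \cite{MR} follows from (a)$\Leftrightarrow$(b) for $n=4$. That equivalence can also be deduced in any dimension from \cite{Cas12}, the proof of \cite[Theorem 4.2]{Rom} and \cite[Lemma 2.5]{CRS}. The new content lies in (c), (d) and (e), which assume nothing outside an open subset. The main ingredient is an extension theorem, which holds for singular varieties as well. Call a Fano variety \emph{admissible} if it is $\Q$-factorial and Gorenstein, has canonical singularities, and its non-terminal locus contains no curve of anticanonical degree one. The last condition is automatic if there are at most finitely many non-terminal points, which is the setting of \cite{DN} and \cite[\S3]{Cas20}.

\begin{theo}\label{extension}
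Let $X$ be an admissible Fano variety. Every partial conic bundle $f$ of $X$ with $r(f)\geq3$ is the restriction of a conic bundle $X\to Y$, and
\[
r(f)\leq\rho_X-\rho_Y\leq\delta_X.
\]
\end{theo}

As in \cite{Cas20}, a contraction of fiber type is \emph{special} if its target is $\Q$-factorial and no prime divisor has image of codimension at least $2$. The next corollary sharpens both bounds of \cite[Proposition 3.3]{Cas20} and extends them to all birational contractions of $X$.

\begin{coro}\label{special}
Let $X$ be an admissible Fano variety, $X\dashrightarrow X'$ a birational contraction, and $X'\to Y'$ a special contraction with $\dim Y'=n-1$. Then $\rho_{X'}-\rho_{Y'}\leq\max\{\delta_X,2\}$. In particular $\rho_{X'}-\rho_{Y'}\leq 8$ if $X$ has finitely many non-terminal points.
\end{coro}

Fibrations in surfaces extend too.

\begin{theo}\label{surfaces}
Let $X$ be a Fano manifold with a partial fibration whose general fiber is a surface $S$, and suppose that $d:=\dim\N(S,X)\geq4$. Then $S$ is the general fiber of a flat contraction $X\to X_0$ onto a manifold, with $\rho_X-\rho_{X_0}=d$. If $d\geq5$, then $X\cong S\times X_0$.
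\end{theo}

For $n=4$, Casagrande \cite[Theorem 4.1]{Cas25} showed that a rational contraction onto a surface with $d\geq4$ factors through a $3$-fold, with a possible exception when $d=4$ and $K_S^2=1$. Proposition \ref{noexception} excludes this exception in every dimension.

The implications from (b)--(e) to (a), and Theorem \ref{extension}, fail for $r=2$. On the other hand, Casagrande \cite[Theorem 1.3]{Cas26} recently proved that if $\delta_X=2$, then a small modification of $X$ has a conic bundle of relative Picard number $2$. Combining this with Theorem \ref{main} gives a formula for the defect.

\begin{coro}\label{formula}
Let $X$ be a Fano manifold with $\delta_X\geq2$. Then $\delta_X$ is the largest rank of a partial conic bundle of $X$.
\end{coro}

\subsection*{Methods and outline of the article}
Section 2 contains the preliminaries, and Section 3 the proof of Theorem \ref{extension}. A partial conic bundle of rank $r$ gives $r-1$ reducible divisors $E_i+\hat E_i$, which could a priori meet outside $U$. A negativity argument on the normalization of $E_1$ shows that they do not. We then use Casagrande's method \cite{Cas12} of running a minimal model program for $-E_1$, but we contract $\hat E_1$ first. This forces the program to produce a horizontal divisor disjoint from $\hat E_1$. Two such divisors control the complement of $U$ well enough to exclude flips and fibers of higher dimension.

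Section 4 treats fibers of dimension at least two and completes the proofs. Section 5 gives examples showing the limits of the statements.

\section{Preliminaries}

\subsection{Notations and Conventions}
We work over $\mathbb C$ and follow \cite{KM}. Curves are irreducible and complete. The \emph{degree} of a curve is its anticanonical degree, and a \emph{line} is a curve of degree one. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. A \emph{birational contraction} $X\dashrightarrow X'$ is a birational map to a normal $\Q$-factorial projective variety whose inverse contracts no divisor. We use the same letter for a divisor and its transforms.

An admissible Fano variety $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, so the following holds by \cite{HK}. There are finitely many small $\Q$-factorial modifications of $X$. One can run a minimal model program (MMP) for any divisor; it terminates, and every variety in it is a Mori dream space. On each of these varieties nef divisors are semiample, the cone of curves is generated by finitely many curves, and for a contraction $\varphi$ the space $\ker\varphi_*$ is spanned by contracted curves.

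The exceptional locus of a projective birational morphism onto a normal $\Q$-factorial variety has pure codimension one. On a normal projective surface $\Sigma$ we use Mumford's intersection numbers. Passing to the minimal resolution shows that
\begin{equation}\label{minusone}
K_\Sigma\cdot\gamma\geq-1\quad\text{for every curve $\gamma\subset\Sigma$ with $\gamma^2<0$.}
\end{equation}

\subsection{Lefschetz defect}
The following structure theorem is used only in Section 4.

\begin{theo}[{\cite[Theorem 1.1]{Cas12}, \cite[Theorem 1.4 and \S4]{CRS}}]\label{structure}
A Fano manifold $X$ with $\delta_X\geq3$ has a contraction $\sigma\colon X\to T$ onto a Fano manifold of dimension $n-2$, of one of the following kinds.
\begin{itemize}
\item[(P)] $X=S\times T$ with $S$ a del Pezzo surface, and $\sigma$ is the projection.
\item[(A)] $X$ is the blow-up of $\PP_T(\OO(N_1)\oplus\OO(N_2)\oplus\OO(N_3))$ along the three coordinate sections, and all the divisors $-K_T+N_i-N_j$ are ample.
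\item[(B)] $X$ is the blow-up of $\PP_T(\OO(N)\oplus\OO\oplus\OO)$ along three disjoint smooth irreducible subvarieties, and $-K_T\pm N$ are ample. Two of them are the sections given by the trivial summands. The third is a complete intersection of members of $|H|$ and $|2H|$, with $H$ tautological, and is a double cover of $T$ branched along a member of $|2N|$.
\end{itemize}
\end{theo}

\begin{rema}\label{twist}
In each case $\sigma$ is flat, its fibers are irreducible, and the curves in any fiber span $\ker\sigma_*$. We call $N_i-N_j$ in case (A), and $\pm N$ in case (B), the \emph{twisting divisors}.

In case (A), $-K_{X/T}$ is linearly equivalent to the sum of the three exceptional divisors and the transforms of the three coordinate subbundles, and $\sigma^*(N_i-N_j)$ is a combination of these six divisors. In case (B), $-K_{X/T}-\sigma^*N$ is effective. See \cite[proofs of Lemmas 3.1 and 4.4]{CRS}. Hence in all cases a free rational curve $\gamma$ satisfies $-K_{X/T}\cdot\gamma\geq0$, and equality implies that the twisting divisors vanish on $\sigma_*\gamma$.
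\end{rema}

\subsection{Birational contractions}
From here to the end of Section 3, $X$ is an admissible Fano variety. Let $X\dashrightarrow X'$ be a birational contraction, and let $I\subset X'$ be the indeterminacy locus of its inverse. The next two lemmas are variants of results of Casagrande \cite[\S2]{Cas12} and Della Noce \cite{DN}. We give proofs because our programs need not be $K$-negative.

\begin{lemm}\label{degree}
The variety $X'$ has canonical singularities, and $X'\setminus I\to X$ is an open immersion. A curve $c\not\subset I$ satisfies $-K_{X'}\cdot c\geq1$, and the inequality is strict if $c$ meets $I$.
\end{lemm}

\begin{proof}
Let $\alpha\colon\Gamma\to X$ and $\beta\colon\Gamma\to X'$ be the projections from the normalized graph. Every $\alpha$-exceptional divisor is $\beta$-exceptional, so $\Exc(\alpha)\subset\Exc(\beta)=\beta^{-1}(I)$. This gives the open immersion. The divisor $\Theta:=\alpha^*K_X-\beta^*K_{X'}$ is $\beta$-exceptional and $-\Theta$ is $\beta$-ample. By the negativity lemma \cite[Lemma 3.39]{KM}, $\Theta$ is effective with support $\beta^{-1}(I)$. So discrepancies over $X'$ are at least those over $X$. Finally, if $\tilde c\subset\Gamma$ is the transform of $c$, then $-K_{X'}\cdot c=-K_X\cdot\alpha(\tilde c)+\Theta\cdot\tilde c$.
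\end{proof}

\begin{lemm}\label{onedim}
Suppose that $X'$ is obtained from $X$ by steps of MMPs. Let $\varphi\colon X'\to X''$ be a birational extremal contraction with fibers of dimension at most one, such that no contracted curve lies in $I$. Then $\varphi$ is divisorial and $\Exc(\varphi)\cap I=\emptyset$.
\end{lemm}

\begin{proof}
Let $X^+$ be $X''$ if $\varphi$ is divisorial, and the flip of $\varphi$ otherwise. Let $\alpha\colon\Gamma\to X'$ and $\beta\colon\Gamma\to X^+$ be the projections from the normalized graph. The fibers of $\beta$ have dimension at most one. So $\Exc(\beta)$ is a non-empty divisor, and each of its components has image of codimension $2$. Write $K_\Gamma=\alpha^*K_{X'}+F$, where $F$ is effective and $\beta$-exceptional.

Let $\Sigma\subset\Gamma$ be the preimage of a general complete intersection surface in $X^+$. It is normal. For every curve $\gamma\subset\Sigma$ contracted by $\beta$, adjunction, \eqref{minusone} and Lemma \ref{degree} give
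\[
-1\leq K_\Sigma\cdot\gamma=K_{X'}\cdot\alpha_*\gamma+F|_\Sigma\cdot\gamma\leq-1+F|_\Sigma\cdot\gamma.
\]
The contracted curves have a negative definite intersection matrix, so $F|_\Sigma=0$. Hence $F=0$, and each $\alpha(\gamma)$ has degree one and is disjoint from $I$. If $\varphi$ were small, a component of $\Exc(\beta)$ would be an exceptional divisor over $X$ with discrepancy zero and with a line in its center. This contradicts admissibility.

So $\varphi$ is divisorial, and a general point of $\Exc(\varphi)$ lies on a contracted curve of degree one. Taking limits, every point of $\Exc(\varphi)$ lies on an effective contracted cycle of degree one. By Lemma \ref{degree} such a cycle is a single curve disjoint from $I$.
\end{proof}

\subsection{Partial conic bundles}
Let $f\colon U\to V$ be a partial fibration of $X$. Its fibers define an injective morphism $V\to\operatorname{Chow}(X)$ \cite[I.3]{Kol}. Let $Y$ be the normalization of the closure of the image, and $\mathcal C$ the normalization of the universal cycle over $Y$, with projections
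\[
q\colon\mathcal C\to Y,\qquad\mu\colon\mathcal C\to X.
\]
Then $V$ is open in $Y$, and $\mu$ is birational and identifies $q^{-1}(V)$ with $U$. A point $y\in Y$ gives a connected cycle $C_y$ with support $\mu(q^{-1}(y))$, and $y\mapsto C_y$ is finite-to-one. The divisor $-\mu^*K_X$ is $q$-ample. As $q$ is equidimensional and $Y$ is normal, $q$ is universally open. So for a prime divisor $B\subset Y$, every component of $q^{-1}(B)$ is a divisor dominating $B$.

If $f$ is a partial conic bundle, its general fiber $C$ lies in the smooth locus of $X$ and is a smooth rational curve of degree $2$. Thus every $C_y$ is either an integral rational curve or a sum of two rational lines.

\begin{lemm}\label{maximal}
Suppose that $f$ is a partial conic bundle, or that its general fiber is a surface with $K^2=1$. Then $\Exc(\mu)$ is a union of fibers of $q$. Hence $f$ extends to a partial fibration on $X\setminus\mu(\Exc(\mu))$, whose complement has codimension at least $2$.
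\end{lemm}

We say that this extension is \emph{maximal}.

\begin{proof}
A component $P$ of $\Exc(\mu)$ is a divisor, and $B:=q(P)$ is a divisor in $Y$. We must show that $q^{-1}(B)\subset\Exc(\mu)$, so we may assume that $q^{-1}(B)$ is reducible. Since $q$ is flat over the generic point of $B$, this is impossible when the fibers have degree one. Thus $f$ is a partial conic bundle and $q^{-1}(B)=P\cup P'$.

Let $\Sigma$ be the preimage of a general complete intersection curve in $Y$. Its fiber over a point of $B$ is $c+c'$, where $c\subset P$, $c^2<0$ and $\mu(c)$ is a line. By admissibility $P$ has discrepancy $a>0$. If $P'$ were not exceptional, we would get $K_\Sigma\cdot c=-1+ac^2<-1$, against \eqref{minusone}.
\end{proof}

Let $f$ be a partial conic bundle. A prime divisor $A\subset V$ is \emph{split} if $f^{-1}(A)$ is reducible. Let $A_1,\dots,A_m$ be the split divisors. The closure of $f^*A_i$ in $X$ is a sum of two prime divisors,
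\[
D_i=E_i+\hat E_i,
\]
and the general fiber over $A_i$ is a sum of two lines $e_i\subset E_i$ and $\hat e_i\subset\hat E_i$. We have $E_i\cdot C=\hat E_i\cdot C=0$ and
\begin{equation}\label{numbers}
\hat E_i\cdot e_i=-E_i\cdot e_i=E_i\cdot\hat e_i=-\hat E_i\cdot\hat e_i>0,
\end{equation}
while $E_j$ and $\hat E_j$ vanish on $e_i$ and $\hat e_i$ for $j\neq i$. The divisor $D_i$ is the union of the cycles $C_y$ with $y$ in the closure $\bar A_i\subset Y$. Each of these is the sum of a line of class $[e_i]$ and a line of class $[\hat e_i]$.

\begin{lemm}\label{rank}
The classes $[C],[e_1],\dots,[e_m]$ form a basis of $\mathcal N_f$, so $r(f)=m+1$. If a divisor $M$ on $X$ vanishes on $\mathcal N_f$, then $M|_U\sim_\Q f^*M_V$ for a $\Q$-Cartier $\Q$-divisor $M_V$ on $V$.
\end{lemm}

\begin{proof}
We recall why $V$ is $\Q$-factorial. Let $A\subset V$ be a prime divisor, $v\in A$, and $P$ a component of $f^{-1}(A)$. A general very ample divisor $H\subset X$ is normal and is finite over a neighborhood of $v$. A multiple of $P|_H$ is Cartier, and its norm is a Cartier divisor supported on $A$.

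Suppose that $M$ vanishes on $C$ and on all the $e_i$. It is trivial on the generic fiber, so $M|_U\sim_\Q f^*M_V+\sum a_iE_i$. By \eqref{numbers} all $a_i$ are zero, so $M$ vanishes on $\mathcal N_f$. Hence the given classes span $\mathcal N_f$, and they are independent by \eqref{numbers}.
\end{proof}

\section{Main results}

In this section $f\colon U\to V$ is a maximal partial conic bundle of $X$ with $r(f)\geq3$, that is, with $m\geq2$. We need three preliminary results before proving Theorem \ref{extension}.

\begin{prop}\label{disjoint}
The divisors $D_1,\dots,D_m$ are pairwise disjoint in $X$.
\end{prop}

\begin{proof}
By symmetry it is enough to show that $E_1\cap D_2=\emptyset$. Suppose not, and let $\nu\colon\tilde E\to E_1$ be the normalization, so that $\nu^*D_2$ is a non-zero effective $\Q$-divisor. Let $p\colon\tilde E\dashrightarrow\bar A_1$ be the map induced by $f$. Wherever $p$ is defined, $\nu(w)$ lies on $C_{p(w)}$.

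Fix a very ample linear system on $Y$. For each member $H$ not containing $\bar A_1$, set $L_H:=\mu_*q^*H$. These divisors are linearly equivalent, do not contain $E_1$, and vanish on $e_2$ and $\hat e_2$. Write
\[
\nu^*L_H=M_H+N,
\]
where $M_H$ is the member corresponding to $H$ of the mobile linear system defining $p$, and the fixed part $N$ is an effective $\Q$-divisor independent of $H$. Let $t\geq0$ be the largest number such that $N':=N-t\nu^*D_2$ is effective. Then some component $W$ of $\nu^*D_2$ is not contained in the support of $N'$.

Let $w\in W$ be a general point. Through $\nu(w)$ there is a line $c\subset D_2$ of class $[e_2]$ or $[\hat e_2]$. Since $c$ meets $E_1$ and $E_1\cdot c=0$, we have $c\subset E_1\cap D_2$. The only component of $E_1\cap D_2$ through $\nu(w)$ is $\nu(W)$, so $c\subset\nu(W)$. The finite map $W\to\nu(W)$ is \'etale at $w$, so there is a curve $\gamma\subset W$ through $w$ with $\nu(\gamma)=c$.

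The map $p$ is defined at $w$. It does not contract $\gamma$: otherwise $c$ would be a component of some $C_y$ with $y\in\bar A_1$, and then $E_1\cdot c\neq0$. So we can choose $H$ through $p(w)$ and not containing $p(\gamma)$. The effective $\Q$-Cartier divisor
\[
\nu^*(L_H-tD_2)=M_H+N'
\]
contains $w$ but not $\gamma$, so it is positive on $\gamma$. This contradicts $L_H\cdot c=D_2\cdot c=0$.
\end{proof}

For regular conic bundles on manifolds, horizontal ruled divisors similar to the next one appear in \cite[proof of Theorem 4.2]{Rom}.

\begin{prop}\label{horizontal}
There are a prime divisor $G\subset X$ and a curve $g\subset G$ such that:
\begin{itemize}
\item[(a)] $G\cap\hat E_1=\emptyset$, $G\cdot C=G\cdot e_1>0$ and $D_2\cdot g>0$;
\item[(b)] every curve $\gamma\subset G$ satisfies $\gamma\equiv\gamma_1+bg$, where $b\in\Q$ and $\gamma_1$ is an effective rational one-cycle supported on $G\cap E_1$.
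\end{itemize}
\end{prop}

\begin{proof}
First run an MMP for $\hat E_1$. The locus of each step lies in $\hat E_1$, so by Proposition \ref{disjoint} each step is an isomorphism near $D_2$. No multiple of $\hat E_1$ is movable, because $\hat E_1$ is negative on the curves $\hat e_1$ which cover it. So the program ends with the contraction of $\hat E_1$, and contracts no other divisor.

Continue with an MMP for $-E_1$. It does not contract $E_1$, and ends with a contraction of fiber type. Let $\varphi\colon X'\to X''$ be the first extremal contraction in this program whose locus meets $D_2$, and let $R$ be its ray. The map $X\dashrightarrow X'$ is an isomorphism near $D_2$, so in $X'$ the divisor $D_2$ is disjoint from $E_1$ and from $I$.

Every curve in $R$ meets $E_1$, and so is not contained in $D_2$. Since one of them meets $D_2$, we have $D_2\cdot R>0$. Hence no curve in $R$ lies in $I$ or in $E_1$. Every non-trivial fiber of $\varphi$ meets $E_1$ along each of its components, in a finite set, so it has dimension one.

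If $\varphi$ were of fiber type, then $E_1$ would dominate $X''$, and $\N(E_1,X')$ would have codimension at most one. But $E_2$ and $\hat E_2$ vanish on this subspace. Their classes are independent, since they are effective and have opposite signs on $e_2$. So $\varphi$ is birational. By Lemma \ref{onedim} its exceptional locus is a prime divisor $G$ disjoint from $I$.

We may thus regard $G$ as a divisor of $X$, lying in the open subset $X'\setminus I$. This subset is disjoint from the contracted divisor $\hat E_1$, so $G\cap\hat E_1=\emptyset$ and $G\cdot\hat e_1=0$. Through a point of $G\cap E_1$ there is a line of class $[e_1]$. It meets $\hat E_1$, so it is not contained in $G$, and $G\cdot e_1>0$. Taking for $g$ any curve in $R$, we get (a).

Part (b) is clear if $\varphi$ contracts $\gamma$. Otherwise, as $\varphi(G\cap E_1)=\varphi(G)$, some curve in $G\cap E_1$ has the same image as $\gamma$. This gives the relation in $\N(X')$. It holds in $\N(X)$ too, because all the curves involved lie in $X'\setminus I$.
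\end{proof}

Exchanging $E_1$ and $\hat E_1$ gives a divisor $\hat G$ with the symmetric properties. In particular $\hat G\cap E_1=\emptyset$ and $\hat G\cdot C=\hat G\cdot\hat e_1>0$.

\begin{lemm}\label{inside}
Every $D_i$ is contained in $U$.
\end{lemm}

\begin{proof}
We first claim that a one-parameter family of rational lines of class $[e_1]$ through a fixed point is constant. Otherwise it sweeps out a surface $P$ with $\N(P,X)=\R[e_1]$, by \cite[II.4.21]{Kol}. Both $G$ and $\hat E_1$ are positive on $e_1$. So $G\cap P$ contains a curve, and this curve meets $\hat E_1$, which is impossible. The same claim holds for $[\hat e_1]$, using $\hat G$.

By symmetry it suffices to show that $E_1\subset U$. Suppose that $x\in E_1\setminus U$. By maximality $\mu^{-1}(x)$ is connected of positive dimension, and it has a point over $\bar A_1$. So there is a curve $\Gamma\subset Y$ meeting $\bar A_1$ such that $x\in C_y$ for all $y\in\Gamma$. None of these cycles is integral: it would lie in $E_1$ because $E_1\cdot C=0$, and this is incompatible with $\hat G\cdot C>0$.

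After a finite cover of $\Gamma$ we can therefore write $C_y=c_y+\hat c_y$, with two families of lines. Their classes are constant. Looking at a point over $\bar A_1$, we may assume that $c_y\equiv e_1$ and $\hat c_y\equiv\hat e_1$. One of the two families passes through $x$, so it is constant by the claim. Say that $c_y=c$; the other case is symmetric. As $G\cdot c>0$, the set $c\cap\hat E_1$ is finite. Each $\hat c_y$ lies in $\hat E_1$ by \eqref{numbers} and meets $c$, so the second family also has a fixed point and is constant. This contradicts the finiteness of $y\mapsto C_y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{extension}]
Passing to the maximal extension does not decrease the rank, so we may keep the setting of this section.

\smallskip
\noindent\textbf{Step 1.} \emph{Choice of a divisor $L$.}
Start with $\mu_*q^*H$, where $H$ is ample on $Y$, and add a small general rational class in $\mathcal N_f^\perp$. By Lemma \ref{rank} we obtain a $\Q$-divisor $L$ such that $L|_U$ is the pull-back of an ample $\Q$-divisor on $V$. The small $\Q$-factorial modifications of $X$ have finitely many extremal rays in all. By the generality of $L$, any such ray on which $L$ vanishes lies in $\mathcal N_f$. Since $\codim(X\setminus U)\geq2$, the divisor $L$ is movable and its stable base locus is disjoint from $U$. Moreover,
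\begin{equation}\label{key}
L\cdot\gamma>0\ \text{ and }\ \hat G\cdot\gamma=0\quad\text{for every curve }\gamma\subset G\setminus U.
\end{equation}
Indeed, write $\gamma\equiv\gamma_1+bg$ as in Proposition \ref{horizontal}. Intersecting with $D_2\subset U$ gives $b=0$. The non-zero cycle $\gamma_1$ lies in $E_1\subset U$, so it misses $\hat G$. It also misses $\hat E_1$, so none of its components is contracted by $f$. This proves \eqref{key}. The same holds with $G$ and $\hat G$ exchanged.

\smallskip
\noindent\textbf{Step 2.} \emph{An MMP for $L$ is an isomorphism near $U\cup G\cup\hat G$.}
Such a program is a sequence of flips $X\dashrightarrow X'$. The flipping loci lie in the stable base locus of $L$, hence outside $U$. Suppose that one of them meets $G$, and let $R$ be the ray of the first such flip. By \eqref{key} no curve in $R$ lies in $G$. So $G\cdot R>0$, and the contraction of $R$ has fibers of dimension at most one. Every curve in $R$ meets $G$, near which the previous steps are isomorphisms. By Lemma \ref{onedim} the ray $R$ is divisorial, a contradiction. The same argument applies to $\hat G$.

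\smallskip
\noindent\textbf{Step 3.} \emph{The contraction $f'\colon X'\to Y'$ defined by $L$ has one-dimensional fibers.}
We identify $\N(X')$ with $\N(X)$. The multiples of $L$ have the same sections on $U$ as on $X'$. So $V$ is open in $Y'$ and $f'|_U=f$, and $f'^{-1}(V)=U$ because $f$ is proper. By the choice of $L$ we have $\ker f'_*=\mathcal N_f$.

A contracted curve outside $U$ misses all the $E_i$. By Lemma \ref{rank} and \eqref{numbers}, its class is a positive multiple of $[C]$, so it meets $G$. A fiber of dimension at least $2$ would therefore contain a curve of $G\setminus U$, against \eqref{key}.

\smallskip
\noindent\textbf{Step 4.} \emph{We have $X'=X$.}
It is enough to show that $-K_{X'}$ is ample. If not, there is a curve $\gamma\subset X'$ with $-K_{X'}\cdot\gamma\leq0$. It lies in $I$ by Lemma \ref{degree}, so it is disjoint from $U\cup G\cup\hat G$. By Step 3 it is not contracted by $f'$.

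Since $f'(G)=Y'$, there is a curve $\gamma'\subset G$ with $f'(\gamma')=f'(\gamma)$, and it is disjoint from $U$. For some $\lambda>0$ the class $[\gamma']-\lambda[\gamma]$ lies in $\mathcal N_f$. All the $E_i$ vanish on this class, so it is a multiple of $[C]$. By \eqref{key}, $\hat G$ vanishes on it too, so it is zero. Thus $-K_{X'}\cdot\gamma'\leq0$. This is impossible, because $\gamma'$ misses $I$. Hence $f'\colon X\to Y'$ is a conic bundle extending $f$, with $\rho_X-\rho_{Y'}=m+1$.

\smallskip
\noindent\textbf{Step 5.} \emph{The defect.}
The $m+1$ divisors $\hat G,\hat E_2,E_2,\dots,E_m$ are disjoint from $E_1$. Their classes are independent, as one sees by intersecting a relation with $C$, then with $e_2,\dots,e_m$, and using $[D_2]\neq0$. Therefore
\begin{equation}\label{defect}
\codim\N(E_1,X)\geq m+1\quad\text{and}\quad[C]\notin\N(E_1,X).
\end{equation}
In particular $\delta_X\geq\rho_X-\rho_{Y'}$.
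\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{special}]
Let $h\colon X'\to Y'$ be the contraction. Let $V\subset Y'$ be the open set over which the fibers are one-dimensional and miss $I$. It is non-empty since $\dim I\leq n-2$. By Lemma \ref{degree}, $h$ restricts over $V$ to a partial conic bundle $f$ of $X$.

Let $A\subset Y'$ be a prime divisor with $h^*A$ reducible. All components of $h^*A$ dominate $A$. So the general fiber over $A$ is a reducible cycle of degree $2$ with no component in $I$. By Lemma \ref{degree} it misses $I$, and $A\cap V$ is a split divisor of $f$. As $h$ is special, $\Nu(X')$ is spanned by $K_{X'}$, by $h^*\Nu(Y')$, and by one component of each such $h^*A$. Hence $\rho_{X'}-\rho_{Y'}\leq r(f)$, and Theorem \ref{extension} applies. Finally, $\delta_X\leq8$ when $X$ has finitely many non-terminal points, by \cite{DN}; see \cite[Theorem 3.1]{Cas20}.
\end{proof}

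\section{Case of higher dimensional fibers}

In this section $X$ is smooth. If the general fiber $S$ of a partial fibration is a surface, then the generic fiber is a del Pezzo surface over $\mathbb C(V)$ of Picard number $\dim\N(S,X)$. The idea of looking for a conic bundle on it through a minimal model comes from \cite[Lemma 4.2]{Cas25}. We prove the form that we need.

\begin{lemm}\label{dP}
Let $S$ be a del Pezzo surface with $\rho_S\geq4$ over a field of characteristic zero. If $S$ has no conic bundle, then it is the blow-up of a form of $\PP^2$ at three closed points of degrees $2,3,3$.
\end{lemm}

\begin{proof}
The MMP contracts $S$ to a del Pezzo surface $S_0$ of Picard number one. Choose such a contraction with $\kappa:=K_{S_0}^2$ maximal. Then $S$ is the blow-up of $S_0$ at three or more closed points of total degree less than $\kappa$. So $\kappa\in\{4,5,6,8,9\}$.

If $\kappa\leq6$, one of the points is rational. On its blow-up, with exceptional curve $e$, the class $-K-e$ gives a conic bundle if $\kappa=4$, a birational morphism to $\PP^2$ if $\kappa=5$, and one to a smooth quadric if $\kappa=6$. If $\kappa=8$, then $S_0$ is a form of $\PP^1\times\PP^1$, and one of the points has degree $1$ or $2$. Its blow-up has a birational morphism to a form of $\PP^2$ in the first case, and a conic bundle in the second. All these cases contradict our assumptions, so $\kappa=9$.

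A rational point gives a pencil of lines, and a subset of the points of total degree $4$ gives a pencil of conics. So all degrees are at least $2$, at most one equals $2$, and their sum is at most $8$. This leaves $2,3,3$.
\end{proof}

We exclude this surface by restricting to a general curve, in the spirit of \cite[\S5]{CRS}.

\begin{prop}\label{noexception}
Let $f\colon U\to V$ be a partial fibration of a Fano manifold $X$ whose general fiber is a surface $S$ with $\dim\N(S,X)\geq4$. Then the generic fiber has a conic bundle.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{dP}, $K_S^2=1$ and the monodromy permutes eight disjoint $(-1)$-curves of $S$ in orbits of sizes $2,3,3$. By Lemma \ref{maximal}, after removing the singular locus of the base, we may assume that $V$ is smooth and $\codim(X\setminus U)\geq2$. Then $f$ is flat. Its fibers have degree one, so they are irreducible and generically reduced. Hence the complement of the smooth locus $U^{\rm sm}$ of $f$ has codimension at least $2$ in $X$.

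Let $\Gamma\subset U^{\rm sm}$ be a general complete intersection curve of $X$, and set $W:=U\times_V\Gamma$. The variety $U\times_VU^{\rm sm}$ is smooth, so by Bertini's theorem $W$ is a smooth projective $3$-fold. The map $W\to\Gamma$ has irreducible fibers and $-K_W$ is relatively ample. By the Lefschetz theorem for fundamental groups, it has the same monodromy as $f$.

We use Mori's description of extremal contractions of smooth $3$-folds \cite[Theorems 3.3 and 3.5]{Mor}. There are no small ones, and an exceptional divisor of a contraction over $\Gamma$ cannot be a fiber. So the locus of every relative extremal ray dominates $\Gamma$, and the relative cone of curves is the cone of the generic fiber. The three orbits thus give three contractions, each the blow-up of a smooth curve which is finite over $\Gamma$. The exceptional divisors are disjoint: each is trivial on the rulings of the others, so two that met would share a ruling. Contracting all three gives a smooth $3$-fold of relative Picard number one over $\Gamma$ with general fiber $\PP^2$. This is the bundle of one-dimensional subspaces of a rank three vector bundle $\mathcal E$.

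After a finite base change, the three centers become eight sections, that is, eight line subbundles $L_a\subset\mathcal E$. The indices fall into three groups of sizes $2,3,3$. Let $a,b,c$ be indices from the three different groups. In a fiber, a line meeting all three centers would have a transform of degree at most $0$. Therefore
\[
\mathcal E=L_a\oplus L_b\oplus L_c.
\]
Let $a'\neq a$ be in the group of $a$. The projection $L_{a'}\to L_b$ is non-zero, because in a general fiber the points $a,a',c$ are not collinear. So $\deg L_{a'}\leq\deg L_b$. Every group has at least two elements, so this holds for any two indices in different groups. Thus all the degrees are equal, and $L_{a'}\to L_b$ is an isomorphism. In particular the sections $a$ and $a'$ never meet.

The eight sections are then pairwise disjoint, so the centers are \'etale over $\Gamma$ and $W\to\Gamma$ is smooth. Let $V^\circ\subset V$ be the locus of smooth fibers. We have shown that $\Gamma\subset f^{-1}(V^\circ)$, so the complement of $f^{-1}(V^\circ)$ has codimension at least $2$ in $X$. Fano manifolds are simply connected, hence so are $f^{-1}(V^\circ)$ and $V^\circ$. The monodromy is therefore trivial, a contradiction.
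\end{proof}

Next we adapt Theorem \ref{structure} to a given divisor. A \emph{free conic} is a free rational curve of degree $2$.

\begin{prop}\label{adapted}
Let $X$ be a Fano manifold and $D$ a prime divisor with $\codim\N(D,X)\geq3$. There is a flat contraction $\tau\colon X\to X_0$ onto a manifold, with general fiber a del Pezzo surface $S$, such that:
\begin{itemize}
\item[(a)] $\tau(D)=X_0$ and $\N(S,X)=\ker\tau_*$;
\item[(b)] if $\rho_X-\rho_{X_0}\geq5$, then $\tau$ is the projection $S\times X_0\to X_0$;
\item[(c)] $\tau$ contracts every free conic $\gamma$ with $[\gamma]\notin\N(D,X)$.
\end{itemize}
\end{prop}

Note that (a) gives $\N(X)=\N(D,X)+\N(S,X)$. So $\N(D,X)^\perp$ injects into $\Nu(S)$. Its image is orthogonal to $D\cap S$, whence $\rho_S\geq4$.

\begin{proof}
We use induction on $n$. Let $\sigma\colon X\to T$ be as in Theorem \ref{structure}. Let $\gamma$ be a free conic, general in its family, which is not contracted by $\sigma$. Then $\sigma\circ\gamma$ is free, so it has degree at least $2$. By Remark \ref{twist} it is a free conic, $K_{X/T}\cdot\gamma=0$, and the twisting divisors vanish on it. Consequently the pull-back $X\times_T\PP^1$ is the product of a general fiber of $\sigma$ with $\PP^1$, and $\gamma$ is a constant section.

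Suppose first that $\sigma(D)=T$, and take $\tau=\sigma$. Then (a) and (b) are clear. For (c), take $\gamma$ as above and $M\in\N(D,X)^\perp$. On $S\times\PP^1$ the classes of $D$ and $M$ are $D|_S+b[S]$ and $M|_S+(M\cdot\gamma)[S]$, for some $b$. As $M$ is numerically trivial on $D$, their product vanishes, which gives
\[
b\,M|_S+(M\cdot\gamma)\,D|_S\equiv0.
\]
The classes $M|_S$ form a space of dimension at least $3$, so $b=0$. Since $D|_S\not\equiv0$, we get $M\cdot\gamma=0$ for all $M$, that is, $[\gamma]\in\N(D,X)$.

Suppose now that $\sigma(D)\neq T$. Then $D=\sigma^{-1}(D')$ for a prime divisor $D'\subset T$, and $\N(D,X)=\sigma_*^{-1}\N(D',T)$. Induction applied to $(T,D')$ gives $\phi\colon T\to T_0$, with general fiber $S$ and $\rho_S\geq4$. The space $\ker\phi_*$ is spanned by the $(-1)$-curves of $S$, which are lines of $T$. A twisting divisor $N$ vanishes on every line, because $-K_T\pm N$ are ample. By the contraction theorem, $\OO_T(N)$ descends to $T_0$.

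The $\PP^2$-bundle therefore descends to $T_0$. So do the centers of the blow-up, since in case (B) the sections of $H$ and $2H$ descend along a contraction. As $\phi$ is flat, we get $X=X_0\times_{T_0}T$, where $X_0\to T_0$ is given by the same construction as $\sigma$. This is clear in case (P) too. Let $\tau\colon X\to X_0$ be the projection. It is flat, so $X_0$ is smooth, and $\rho_X-\rho_{X_0}=\rho_T-\rho_{T_0}$. Properties (a) and (b) follow from those of $\phi$.

Finally let $\gamma$ be a free conic, general in its family, with $[\gamma]\notin\N(D,X)$. Then $\sigma\circ\gamma$ is a free conic whose class is not in $\N(D',T)$, so $\phi$ contracts it. Hence $\tau(\gamma)$ lies in a fiber of $X_0\to T_0$. The divisor $-K_{X_0/T_0}$ is relatively ample, and its pull-back $-K_{X/T}$ vanishes on $\gamma$. So $\tau(\gamma)$ is a point.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
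The implication (b)$\Rightarrow$(c) is trivial, and so is (a)$\Rightarrow$(e), with $F=X$. By Theorem \ref{extension}, (c) implies both (a) and (b).

Assume (d), and set $d=\dim\N(S,X)$. By Proposition \ref{noexception} the generic fiber has a conic bundle. As its Picard number is $d$, exactly $d-2$ closed points of the base have a reducible fiber. Spreading out, we get a partial conic bundle of $X$ with $d-2$ split divisors. Its rank is $d-1\geq r$, which gives (c).

It remains to prove (e)$\Rightarrow$(d). Let $\bar F$ be the geometric generic fiber. It is a Fano manifold over the algebraic closure of $\mathbb C(V)$, a field isomorphic to $\mathbb C$. Let $\Lambda\subset\Nu(\bar F)$ be the restriction of $\N(D\cap F,X)^\perp$. This space has dimension at least $r$ and is fixed pointwise by the Galois group. Apply Proposition \ref{adapted} to a component $D_0$ of $D\cap\bar F$. We obtain a contraction $\tau$ of $\bar F$, with general fiber $S$, such that $\Lambda$ injects into $\Nu(S)$.

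The free conics on which $\Lambda$ does not vanish are contracted by $\tau$. They form a Galois-stable set, so every Galois conjugate of $\tau$ contracts them too. Write $S$ as a blow-up of $\PP^2$. The pencils of lines through the blown-up points span a hyperplane of $\N(S)$. As $\dim\Lambda\geq3$, at least two of these pencils are not orthogonal to $\Lambda$. Their members are free conics of $\bar F$ and connect $S$, so every conjugate of $\tau$ contracts $S$. By Proposition \ref{adapted}(a), $\ker\tau_*$ is Galois-invariant, and $\tau$ is defined over $\mathbb C(V)$.

Spreading out gives a partial fibration of $X$ with general fiber $S$. The image of $\Nu(X)\to\Nu(S)$ contains $\Lambda$, which vanishes on the curve $D_0\cap S$. It also contains the ample class $-K_S$. Hence $\dim\N(S,X)\geq r+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{surfaces}]
Take the partial conic bundle from the proof of (d)$\Rightarrow$(c). It restricts to a conic bundle on $S$ with fiber $C$, and $D_2|_S$ is a non-zero sum of fibers. By \eqref{defect}, Proposition \ref{adapted} applies to $E_1$, and the resulting $\tau\colon X\to X_0$ contracts $C$. Let $C'$ be a general fiber of another conic bundle on $S$. Then $D_2\cdot C'>0$, so $[C']\notin\N(E_1,X)$ by Proposition \ref{disjoint}, and $\tau$ contracts $C'$ as well. Thus $S$ is the general fiber of $\tau$. The remaining statements are Proposition \ref{adapted}(a) and (b).
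\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{formula}]
By Theorem \ref{main} every rank is at most $\delta_X$, and this value is attained if $\delta_X\geq3$. If $\delta_X=2$, then by \cite[Theorem 1.3]{Cas26} there are a sequence of flips $X\dashrightarrow X'$ and a conic bundle $X'\to Y'$, with $X'$ and $Y'$ smooth and $\rho_{X'}-\rho_{Y'}=2$. As in the proof of Corollary \ref{special}, this gives a partial conic bundle of $X$ of rank at least $2$.
\end{proof}

\section{Examples with relative Picard number two, and the singular case}

The first two examples show that the numerical hypotheses of Theorems \ref{main} and \ref{extension} cannot be weakened.

\begin{exem}
For $k=3,4$ let $X\subset\PP^1\times\PP^1\times\PP^k$ be defined by
\[
z_0x_0y_0+z_1x_0y_1+z_2x_1y_0+z_3x_1y_1=0.
\]
It is a Fano $\PP^{k-1}$-bundle over $\PP^1\times\PP^1$, with $\rho_X=3$. Every prime divisor contains a curve in a fiber of this bundle and a curve which is not in a fiber, so $\delta_X\leq1$.

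For $k=3$ the projection to $\PP^3$ is a conic bundle of rank $2>\delta_X$. For $k=4$ the projection is a partial conic bundle of rank $2$ over the complement of $(0:0:0:0:1)$. It is not the restriction of a conic bundle. Indeed the fiber over that point is $\PP^1\times\PP^1$, and its rulings have the classes $[e_1]$ and $[\hat e_1]$.
\end{exem}

\begin{exem}
Let $X\subset(\PP^1)^3\times\PP^7$ be the universal surface of tridegree $(1,1,1)$. It is a Fano $\PP^6$-bundle over $(\PP^1)^3$, with $\rho_X=4$. The general fiber $S$ of $X\to\PP^7$ has $\dim\N(S,X)=3$. Every prime divisor contains a curve in a fiber $\PP^6$ and dominates a product of two of the factors $\PP^1$. So $\delta_X\leq1$, although (d) and (e) of Theorem \ref{main} hold with $r=2$.
\end{exem}

For singular admissible varieties, the inequality of Theorem \ref{extension} has no converse.

\begin{exem}
Let $X$ be the blow-up of $\PP^2$ along three general curvilinear subschemes of lengths $3,3,2$. It is a Gorenstein del Pezzo surface of degree one with singularities $2A_2+A_1$. So it is admissible, with $\rho_X=4$ and $\delta_X=3$. A general fiber of a conic bundle would avoid the singular points. It would be the transform of a plane curve of some degree $a$, with constant multiplicities $x,y,z$ along the three chains of infinitely near points, such that
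\[
a^2=3x^2+3y^2+2z^2,\qquad 3a-3x-3y-2z=2.
\]
These equations give $a^2\equiv2\pmod 3$. So $X$ has no conic bundle.
\end{exem}

\begin{rema}
The condition on lines in the non-terminal locus is used only in Lemmas \ref{onedim} and \ref{maximal}. We do not know whether Theorem \ref{extension} holds without it.
\end{rema}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cas12]{Cas12} C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 363--403.

\bibitem[Cas20]{Cas20} C.~Casagrande, \emph{Fano 4-folds with rational fibrations}, Algebra Number Theory \textbf{14} (2020); arXiv:1902.01835.

\bibitem[Cas25]{Cas25} C.~Casagrande, \emph{Towards the classification of Fano 4-folds with $b_2\geq7$}, arXiv:2508.21207.

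\bibitem[Cas26]{Cas26} C.~Casagrande, \emph{On the geometry of Fano varieties with Lefschetz defect 2}, arXiv:2608.26301.

\bibitem[CRS]{CRS} C.~Casagrande, E.~A.~Romano and S.~A.~Secci, \emph{Fano manifolds with Lefschetz defect 3}, J. Math. Pures Appl. \textbf{163} (2022); version incorporating the corrigendum, arXiv:2201.02413.

\bibitem[DN]{DN} G.~Della Noce, \emph{On the Picard number of singular Fano varieties}, Int. Math. Res. Not. (2014); arXiv:1202.1154.

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MR]{MR} P.~Montero and E.~A.~Romano, \emph{A characterization of some Fano 4-folds through conic fibrations}, arXiv:1803.09129.

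\bibitem[Mor]{Mor} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Rom]{Rom} E.~A.~Romano, \emph{Non-elementary Fano conic bundles}, Collect. Math. \textbf{70} (2019); arXiv:1605.07590.

\end{thebibliography}

\end{document}
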